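\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cY}{\mathcal Y}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Mb}{\overline{\mathcal M}}\newcommand{\Nb}{\overline{\mathcal N}}
\newcommand{\gp}{{\rm gp}}\newcommand{\sat}{{\rm sat}}\newcommand{\ket}{\text{\rm k\'et}}
\newcommand{\Sfp}{\mathbf{Sfp}}\newcommand{\Fs}{\mathbf{Fs}}\newcommand{\LS}{\mathbf{L}}
\newcommand{\FEt}{\mathbf{F\acute{E}t}}\newcommand{\Sh}{\mathbf{Sh}}
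\newcommand{\ul}{\underline}\newcommand{\la}{\longrightarrow}
\newcommand{\isomto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{defiABC}[thmABC]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{subsection}

\title{Approximation of log schemes without charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- Achinger, H\"ubner, Lara and Stix proved that morphisms of log schemes of finite presentation up to saturation (sfp) descend along affine inverse limits, provided that the inverse system carries compatible charts. We prove this for all affine inverse systems of qcqs quasi-coherent saturated log schemes, even when the limit has no local charts. The proof takes place in the larger category of pointwise quasi-coherent log schemes, in which saturated fibre products always exist. We then ask which log schemes are limits of fs log schemes of finite type over $\bZ$. For log schemes of type (V), and for finitely stratified ones, this happens exactly when the characteristic sheaf is the union of its subsheaves of finite type. A log structure on a nodal curve shows that this criterion fails in general.
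\end{quotation}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Two theorems allow one to remove noetherian hypotheses in algebraic geometry. The relative one \cite[8.8.2]{EGA} says that if $X=\varprojlim X_i$ is a limit of quasi-compact and quasi-separated (qcqs) schemes along affine maps, then finitely presented $X$-schemes and their morphisms come from a finite level. The absolute one \cite[Theorem C.9]{TT} says that every qcqs scheme is such a limit with the $X_i$ of finite type over $\bZ$.

Logarithmic geometry needs analogues of both as soon as its monoids are not finitely generated, as happens over a non-discrete valuation ring or a log geometric point. Achinger, H\"ubner, Lara and Stix \cite{AHLS} developed foundations for this setting. Their substitute for finite presentation is the class of \emph{sfp} morphisms. These are the qcqs morphisms obtained locally, by saturated base change, from morphisms of fs log schemes of finite type over $\bZ$. Their approximation theorem \cite[Theorem 3.4.5]{AHLS} states that sfp morphisms descend along \emph{affine charted} inverse systems. This hypothesis asks for one \'etale cover on which all terms of the system have charts, compatibly with all transition maps. They also show that absolute approximation fails \cite[Example 3.4.8 and Proposition 3.4.9]{AHLS}.

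In this paper we remove the hypothesis on charts from the relative theorem, and we determine when the absolute one holds for two large classes of log schemes.

The hypothesis on charts is a real restriction. It can fail for an increasing sequence of divisors on a fixed elliptic curve, and the limit need not even be quasi-coherent (Example~\ref{ex:elliptic}). Since saturated base change is constructed from charts, we must enlarge the category before the theorem can be stated.

\begin{defiABC}[Definition \ref{def:pqc}]
A log scheme is {\bf pointwise quasi-coherent} ({\bf pqc}) if each of its strict localisations admits a chart.
\end{defiABC}

For a saturated log structure this means that every cospecialisation map $\Mb_{X,x}\to\Mb_{X,y}$ is the quotient by a face. This condition is familiar as one part of the criterion for coherence in \cite[Theorem II.2.5.4]{Ogus}. Every quasi-coherent log scheme is pqc.

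\begin{thmABC}[Lemma \ref{lem:pqc-limit} and Corollary \ref{cor:products}]\label{thmB}
Fibre products and affine inverse limits of saturated pqc log schemes exist in the category of saturated log schemes, and they are pqc.
\end{thmABC}

For quasi-coherent log schemes, saturated fibre products were known to exist under assumptions on charts \cite[Lemma 3.1.9]{AHLS}; the general case is described as unclear in \cite[\S2.1]{Talpo}. Theorem~\ref{thmB} provides them as pqc log schemes. It also lets us define the category $\Sfp_X$ of sfp log schemes over any saturated pqc base $X$. Our main result is the following.

\begin{thmABC}[Theorem \ref{thm:main}]\label{thmC}
Let $\{X_i\}$ be any inverse system of qcqs saturated pqc log schemes with affine transition maps, and let $X$ be its limit. Then saturated base change gives an equivalence
\[
\varinjlim \Sfp_{X_i}\isomto\Sfp_X .
\]
The same holds for the full subcategories of smooth, of \'etale, and of Kummer \'etale objects.
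\end{thmABC}

The proof in \cite{AHLS} starts from a charted presentation of the base. We start instead from the functor of points of an sfp morphism, and check on stalks that it commutes with limits. The final gluing step follows \cite{AHLS} and uses a theorem of Rydh \cite{Rydh}. As a consequence, the Kummer \'etale topos commutes with all affine inverse limits (Corollary~\ref{cor:ket}). We also show that commuting with limits characterises locally sfp morphisms (Proposition~\ref{prop:converse}). For log schemes with local charts, a criterion of this kind is due to Molcho and Wise \cite[Lemma 2.2.3.4]{MW}.

We turn to the absolute question. Call a qcqs log scheme {\bf approximable} if it is the limit of an inverse system of fs log schemes of finite type over $\bZ$ with affine transition maps. Unlike \cite{AHLS}, we do not require the system to be charted, since Theorem~\ref{thmC} makes this unnecessary. Over an approximable base, every sfp morphism comes \emph{globally} from fs log schemes of finite type over $\bZ$.

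The principal class of log schemes studied in \cite{AHLS} is that of \emph{type} (V): locally they have charts which are sfp over a valuative monoid, of arbitrary rank. We also consider \emph{finitely stratified} log schemes (Definition~\ref{def:classes}). These include all saturated log schemes whose local charts have finitely many faces, as well as the counterexample of \cite{AHLS}.

\begin{thmABC}[Theorem \ref{thm:absolute}]\label{thmD}
Let $X$ be a qcqs saturated log scheme which is of type {\rm(V)} or finitely stratified. Then $X$ is approximable if and only if $\Mb_X$ is the union of its subsheaves of monoids of finite type. In that case $\cM_X$ is the directed union of its fs sub-log structures.
\end{thmABC}

The condition in Theorem~\ref{thmD} is necessary for every $X$, and it is the analogue of a standard property of quasi-coherent modules. One would therefore like it to be sufficient for all quasi-coherent saturated log schemes. It is not.

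\begin{thmABC}[Theorem \ref{thm:counter}]\label{thmE}
The nodal cubic over a field carries a quasi-coherent saturated log structure which is not approximable, although its characteristic sheaf is the union of its subsheaves of finite type.
\end{thmABC}

We do not have a criterion of comparable simplicity for arbitrary log schemes. We also do not decide whether the fibre products of Theorem~\ref{thmB} preserve quasi-coherence.

\subsection{Notation and conventions}\label{ss:conv}

\begin{itemize}[leftmargin=2em]
\item Monoids are commutative and written additively. We write $\langle f\rangle$ for the face generated by $f$, and call such faces \emph{principal}. If a monoid has finitely many faces, then all of them are principal. For a face $F$ of an integral monoid $P$, the quotient $P/F$ is the image of $P$ in $P^\gp/F^\gp$.
\item Log structures live on the \'etale site. A log scheme $X$ is \emph{saturated} if the stalks of $\cM_X$ are saturated (in particular integral). In contrast with \cite{AHLS}, this does not include quasi-coherence, i.e.\ the existence of local charts. The underlying scheme is $\ul X$, and $\bA_P=\Spec(P\to\bZ[P])$. The category of fs log schemes of finite type over $\bZ$ is $\Fs$.
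\item The letters $x,y$ denote geometric points. Stalks are \'etale stalks, and \'etale neighbourhoods are strict. The strict localisation $X_{(x)}$ carries the pulled back log structure.
\item Given $P\to\cM_X(X)$, let $F_y\subseteq P$ be the face of elements invertible at $y$. If $P$ and $\cM_X$ are integral, then $P$ is a chart if and only if $P/F_y\to\Mb_{X,y}$ is bijective for all $y$.
\item An \emph{affine inverse system} is a cofiltered system $\{X_i\}$ of qcqs log schemes with affine transition maps. We may always take the index category to be a directed set. The limit $X$ has underlying scheme $\varprojlim\ul X_i$ and log structure $\varinjlim\pi_i^{-1}\cM_{X_i}$, where $\pi_i$ is the projection; see the proof of \cite[Lemma 3.4.3]{AHLS}.
\end{itemize}
We use two standard facts about such systems \cite[Exp.\ VI, \S8 and Exp.\ VII, \S5]{SGA4}.
\begin{enumerate}[(L1)]
\item The category of qcqs \'etale $\ul X$-schemes is the colimit of the corresponding categories for the $\ul X_i$.
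\item For a compatible system of \'etale sheaves of sets $\cF_i$ on the $\ul X_i$, one has $\varinjlim\Gamma(X_i,\cF_i)=\Gamma(X,\varinjlim\pi_i^{-1}\cF_i)$.
\end{enumerate}

\section{Pointwise quasi-coherent log schemes}

In this section we prove Theorem~\ref{thmB}. Quasi-coherence of a log structure cannot be tested on strict localisations, but quasi-coherence of a module can. That suffices to construct the saturation.

\subsection{Definition and inverse limits}

\begin{defi}\label{def:pqc}
A log scheme $X$, not necessarily integral, is {\bf pqc} if $X_{(x)}$ admits a global chart for every geometric point $x$ of $X$.
\end{defi}

If $P$ is a chart on $X_{(x)}$, then so is $P\oplus_{F_x}\cO_{X,x}^\times=\cM_{X,x}$. Thus $X$ is pqc if and only if
\begin{equation}\label{eq:local}
X_{(x)}=\Spec(\cM_{X,x}\to\cO_{X,x})\qquad\text{for all }x.
\end{equation}
The property is strict \'etale local, is inherited under strict pullback, and follows from quasi-coherence.

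\begin{lem}\label{lem:pqc-limit}
The limit $X$ of an affine inverse system of pqc log schemes $X_i$ is pqc. If the $X_i$ are saturated, then so is $X$.
\end{lem}

\begin{proof}
The prelog ring $(\cM_{X,x}\to\cO_{X,x})$ is the filtered colimit of the $(\cM_{X_i,x}\to\cO_{X_i,x})$. This gives the second assertion. Moreover $X_{(x)}=\varprojlim (X_i)_{(x)}$, and $\Spec$ turns colimits of prelog rings into limits \cite[Lemma 3.2.6]{AHLS}. So \eqref{eq:local} passes to the limit.
\end{proof}

The next example exploits the Picard group of an elliptic curve, as does Tsuji's example \cite[Example 3.6.1]{AHLS}.

\begin{ex}\label{ex:elliptic}
Let $E$ be a complex elliptic curve and let $z_1,z_2,\ldots\in E(\bC)$ be linearly independent over $\bZ$. Let $X_n$ be $E$ with the log structure of the divisor $z_1+\dots+z_n$. We claim that $X=\varprojlim X_n$ is not quasi-coherent. In particular it is not the limit of any affine charted system.

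Suppose that $X$ has a chart on a non-empty connected affine \'etale $U\to E$. Let $C$ be the smooth compactification of $U$, and let $B\subseteq E(\bC)$ be the subgroup generated by the image of $C\setminus U$. For almost all $n$ there is a point $u\in U$ above $z_n$. Since $\Mb_{X,u}=\bN$, the chart provides a function on $U$ which vanishes at $u$ and has zeros only above the $z_m$. Pushing its divisor forward from $C$ to $E$ gives a relation $\sum a_mz_m\in B$ with $a_n>0$. But $B\cap\bigoplus\bZ z_m$ is finitely generated, so it involves only finitely many $z_m$. This is a contradiction.
\end{ex}

\subsection{Saturation and fibre products}

\begin{lem}\label{lem:modules}
Let $\cF$ be an $\cO$-module on the \'etale site of a scheme $X$. Suppose that $\cF_x\otimes_{\cO_{X,x}}\cO_{X,y}\to\cF_y$ is bijective for every $x$ and every geometric point $y$ of $X_{(x)}$. Then $\cF$ is quasi-coherent.
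\end{lem}

\begin{proof}
We may assume $X=\Spec A$. For $j\colon V=\Spec B\to X$ \'etale, we must show that $\cF(X)\otimes_AB=\cF(V)$. As $B$ is flat, $U\mapsto\cF(U)\otimes_AB$ is a sheaf on affine \'etale $X$-schemes. It suffices to show that its natural map to $j_*j^{-1}\cF$ is an isomorphism. By (L2), the stalk of this map at $x$ is
\[
\cF_x\otimes_AB\la\Gamma\big(V\times_XX_{(x)},\ \cF|_{X_{(x)}}\big).
\]
The hypothesis says that $\cF|_{X_{(x)}}$ is the quasi-coherent sheaf associated with $\cF_x$. Hence the map is bijective.
\end{proof}

\begin{prop}\label{prop:saturation}
Let $X$ be a pqc log scheme. There is a saturated pqc log scheme $X^\sat$ with an affine morphism $\nu\colon X^\sat\to X$ through which every morphism from a saturated log scheme to $X$ factors uniquely.
\end{prop}

\begin{proof}
Write $\cM=\cM_X$ and $\cO=\cO_X$. Let $\cM^\sat$ be the sheaf associated with $U\mapsto\cM(U)^\sat$, and put
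\[
\cB=\cO\otimes_{\bZ[\cM]}\bZ[\cM^\sat].
\]
Fix $x$, put $P=\cM_x$, and let $y$ be a geometric point of $X_{(x)}$. By \eqref{eq:local} we have $\cM_y=P\oplus_{F_y}\cO_y^\times$. The monoid $P^\sat\oplus_{F_y}\cO_y^\times$ is the quotient of $P^\sat[-F_y]\oplus\cO_y^\times$ by a group of units, so it is saturated. Comparing universal properties gives
\begin{equation}\label{eq:sat-stalk}
\cM_y^\sat=P^\sat\oplus_{F_y}\cO_y^\times=P^\sat\oplus_P\cM_y .
\end{equation}
Hence $\cB_y=\cO_y\otimes_{\bZ[P]}\bZ[P^\sat]=\cO_y\otimes_{\cO_x}\cB_x$, and $\cB$ is quasi-coherent by Lemma~\ref{lem:modules}.

Let $X^\sat$ be the relative spectrum of $\cB$, with the log structure associated with $\nu^{-1}\cM^\sat$. By \eqref{eq:sat-stalk}, its pullback to $X_{(x)}$ is $\Spec(P^\sat\to\cB_x)$. Every strict localisation of $X^\sat$ maps strictly to one of these pullbacks. So $X^\sat$ is saturated and pqc.

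Finally, let $g\colon T\to X$ with $T$ saturated. The map $g^{-1}\cM\to\cM_T$ extends uniquely to $g^{-1}\cM^\sat$. The extension defines an $\cO$-algebra map $\cB\to g_*\cO_T$. These two maps give a lift of $g$ to $X^\sat$, and any lift must be given by them.
\end{proof}

\begin{cor}\label{cor:products}
Let $Y\to X\leftarrow X'$ be saturated pqc log schemes. Their fibre product in the category of saturated log schemes exists, is pqc, and is affine over $\ul Y\times_{\ul X}\ul X'$.
\end{cor}

\begin{proof}
Let $Z$ be the fibre product in the category of all log schemes, and let $z$ be a geometric point with images $y,x,x'$. Then $Z_{(z)}$ maps strictly to the fibre product of $Y_{(y)}$ and $X'_{(x')}$ over $X_{(x)}$. By \eqref{eq:local}, the latter has the chart $\cM_{Y,y}\oplus_{\cM_{X,x}}\cM_{X',x'}$. So $Z$ is pqc, and we take $Z^\sat$.
\end{proof}

From now on, fibre products of log schemes are saturated fibre products. When one of the two maps is strict, the underlying scheme is the usual fibre product. Without the pqc hypothesis, even a morphism in $\Fs$ may have no base change.

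\begin{ex}\label{ex:no-product}
Let $\ul X=\Spec\bC[[t]]$. Let $\Mb$ be the sheaf with special stalk $\bN a\oplus\bN b$ and generic stalk $\bN$, in which $a$ and $b$ both cospecialise to $1$. Put $\cM_X=\cO_X^\times\oplus\Mb$, with all non-units mapping to $0\in\cO_X$. The sections $a,b$ define $X\to\bA_{\bN^2}$. Let $Q=\bN a+\bZ(b-a)$, and suppose that $Y=X\times_{\bA_{\bN^2}}\bA_Q$ exists.

The element $b-a$ gives a unit $u\in\cO(Y)$, equal to $1$ wherever $t$ is invertible. Give $T_n=\Spec\bC[t]/(t^n)$ the log structure $\cO^\times\oplus\bN$, again with non-units mapping to $0$. Sending $a\mapsto(1,1)$ and $b\mapsto(-1,1)$ defines compatible maps $T_n\to Y$ under which $u$ becomes $-1$. They all land in one affine open of $Y$. On that open, $t^m(u-1)=0$ for some $m$. This is absurd for $n>m$.
\end{ex}

\section{Approximation of sfp morphisms}

Throughout this section, all log schemes are saturated and pqc. We prove Theorem~\ref{thmC} and draw its first consequences.

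\subsection{Sfp morphisms and their functors of points}

\begin{defi}\label{def:sfp}
A {\bf local model} for $f\colon Y\to X$ consists of strict \'etale maps $V\to Y$ and $W\to X$, a morphism $S'\to S$ in $\Fs$, a morphism $W\to S$, and a strict \'etale $X$-morphism
\[
V\la S'\times_SW.
\]
We call $f$ {\bf locally sfp} if $Y$ is covered by the $V$ occurring in local models, and {\bf sfp} if it is moreover qcqs. We call $f$ {\bf smooth}, {\bf \'etale} or {\bf Kummer \'etale} if the maps $S'\to S$ can be chosen with this property, in the usual logarithmic sense.
\end{defi}

These classes are stable under base change and under precomposition with strict \'etale maps. If $X$ is quasi-coherent and $f$ is locally sfp, then $Y$ is quasi-coherent \cite[Lemma 3.1.9]{AHLS}. In this case our definitions agree with those of \cite{AHLS}, by Propositions 3.3.3 and 3.5.3 and Corollary 3.5.7 there. For $S\in\Fs$ we have $\Sfp_S=\Fs_{/S}$.

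\begin{lem}\label{lem:fs-compact}
Let $\{T_i\}$ be an affine inverse system with limit $T$, and let $S\in\Fs$. Then $\varinjlim\Hom(T_i,S)=\Hom(T,S)$.
\end{lem}

\begin{proof}
This holds for the underlying schemes \cite[8.14.2]{EGA}. So fix a map $\ul T_0\to\ul S$, and let $\cN$ be the pullback of $\cM_S$. For $U\to\ul T_0$ qcqs and \'etale, write $U_i$ and $U_\infty$ for its pullbacks to $T_i$ and $T$. Let $G_i(U)$ be the set of morphisms of log structures from the pullback of $\cN$ to $\cM_{U_i}$, where we allow $i=\infty$. We must show that $\varinjlim G_i(U)=G_\infty(U)$ for $U=\ul T_0$.

Suppose first that $\cN$ has an fs chart $P$ on $U$. Then $G_i(U)$ is a fibre of
\[
\Hom(P,\cM(U_i))\la\Hom(P,\cO(U_i)).
\]
Since $P$ is finitely presented, the claim follows from (L2). In general, cover $U$ by finitely many affine \'etale $U^a$ with charts. Then $G_i(U)$ is the equaliser of $\prod G_i(U^a)\rightrightarrows\prod G_i(U^a\times_UU^b)$, and filtered colimits commute with finite limits.
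\end{proof}

We say that $Y\to X$ is {\bf limit preserving} if $\varinjlim\Hom_X(T_i,Y)\to\Hom_X(\varprojlim T_i,Y)$ is bijective for every affine inverse system $\{T_i\}$ over $X$.

\begin{prop}\label{prop:limit-preserving}
A locally sfp morphism $Y\to X$ is limit preserving.
\end{prop}

\begin{proof}
Let $T=\varprojlim T_i$. Let $\cH_i$ and $\cH$ be the sheaves $U\mapsto\Hom_X(U,Y)$ on the strict \'etale sites of $T_i$ and $T$. By (L2) it suffices to show that
\begin{equation}\label{eq:hom-sheaves}
\varinjlim\pi_i^{-1}\cH_i\la\cH
\end{equation}
is an isomorphism.

Suppose first that $Y=S'\times_SX$ with $S'\to S$ in $\Fs$. Then $\Hom_X(U,Y)$ is a fibre of $\Hom(U,S')\to\Hom(U,S)$. By (L1), (L2) and Lemma~\ref{lem:fs-compact}, the map \eqref{eq:hom-sheaves} is bijective on every qcqs \'etale $U\to T$.

In general we check \eqref{eq:hom-sheaves} on the stalk at a geometric point $t$ of $T$. A germ on either side has a value, which is an $\ul X$-morphism $t\to\ul Y$. We treat germs with a fixed value $y$. Choose a local model and a lift $v$ of $y$ to $V$. The image of $v$ in $W$ lifts $t\to\ul X$. Replacing the $T_i$ by the pullbacks of an affine \'etale neighbourhood of $t$ in one of them, we may assume that the system lies over $W$, compatibly with this lift. This does not change the stalks.

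Germs of morphisms lift uniquely along pointed strict \'etale maps. So the germs of $X$-morphisms to $Y$ with value $y$ are the germs of $W$-morphisms to $V$ with value $v$. These in turn are the germs of $W$-morphisms to $S'\times_SW$ whose value is the image of $v$. We conclude by the first case.
\end{proof}

\subsection{The approximation theorem}

We shall use the following case of \cite[Theorem C(iii)]{Rydh}: if the limit of an inverse system of qcqs algebraic stacks with affine transition maps is a scheme, then all sufficiently late terms are schemes. No separation hypothesis on the diagonals is needed there.

\begin{thm}\label{thm:main}
Let $\{X_i\}$ be an affine inverse system of saturated pqc log schemes, with limit $X$.
\begin{enumerate}[(a)]
\item Base change gives an equivalence $\varinjlim\Sfp_{X_i}\to\Sfp_X$.
\item An object of $\Sfp_{X_i}$ becomes smooth, \'etale or Kummer \'etale over $X$ if and only if it does so over $X_j$ for $j\gg i$.
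\end{enumerate}
\end{thm}

\begin{proof}
For $Z_0\in\Sfp_{X_0}$, write $Z_i$ and $Z$ for its base changes to $X_i$ and $X$. By Corollary~\ref{cor:products}, the $Z_i$ form an affine inverse system. Its limit is $Z$, since limits commute with fibre products.

\medskip\noindent\emph{Step 1: full faithfulness.}
For $Y_0,Z_0\in\Sfp_{X_0}$, Proposition~\ref{prop:limit-preserving} gives
\[
\Hom_X(Z,Y)=\Hom_{X_0}(Z,Y_0)=\varinjlim\Hom_{X_0}(Z_i,Y_0)=\varinjlim\Hom_{X_i}(Z_i,Y_i).
\]

\medskip\noindent\emph{Step 2: descent of local models.}
Let $Y\in\Sfp_X$, and consider a local model $V\to S'\times_SW$ with $V$ and $W$ affine. By (L1), $W$ comes from a qcqs strict \'etale $W_i\to X_i$. By Lemma~\ref{lem:fs-compact}, we may assume that $W\to S$ factors through $W_i$. Then $S'\times_SW=\varprojlim_{j\ge i}S'\times_SW_j$. By (L1) again, $V$ comes from a qcqs strict \'etale $V_j\to S'\times_SW_j$. Thus $V$ is the base change of an object of $\Sfp_{X_j}$ modelled on the same map $S'\to S$.

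Taking a finite disjoint union, we obtain a strict \'etale surjection $V\to Y$ such that $V$ is the base change of some $V_i\in\Sfp_{X_i}$.

\medskip\noindent\emph{Step 3: descent of the gluing data.}
Let $R=V\times_YV$, with projections $s,t$ and symmetry $\iota$. The map $s$ is qcqs and strict \'etale, so by (L1) it comes from such a map $s_i\colon R_i\to V_i$. In particular $R_i\in\Sfp_{X_i}$. By Step 1, after increasing $i$, the map $\iota$ comes from an involution $\iota_i$ of $R_i$ over $X_i$. Then $t_i=s_i\iota_i$ is also strict \'etale, and it induces $t$.

The iterated fibre products of $R_i$ over $V_i$ are therefore objects of $\Sfp_{X_i}$. By Step 1, the unit and the composition of the groupoid $R\rightrightarrows V$ descend, and the groupoid identities hold for large $i$. We obtain a strict \'etale groupoid $R_i\rightrightarrows V_i$ over $X_i$ inducing $R\rightrightarrows V$.

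\medskip\noindent\emph{Step 4: passage to the quotient.}
We argue as in \cite[Proposition 3.4.1]{AHLS}. For $j\geq i$, let $\cY_j=[\ul V_j/\ul R_j]$, a qcqs algebraic stack. For $k\geq j$ we have $\ul R_k=\ul R_j\times_{\ul V_j}\ul V_k$ along either projection, because the projections are strict. By \'etale descent, $\ul V_k=\ul V_j\times_{\cY_j}\cY_k$. Likewise $\ul V=\ul V_j\times_{\cY_j}\ul Y$. So the maps $\cY_k\to\cY_j$ are affine and $\ul Y=\varprojlim\cY_j$. By Rydh's theorem, $\cY_j$ is a scheme for large $j$.

The log structure of $V_j$ and its map to $X_j$ descend to $\cY_j$. This gives a qcqs log scheme $Y_j$ over $X_j$ with a strict \'etale cover by $V_j$. Hence $Y_j\in\Sfp_{X_j}$. Its base change to $X$ is the quotient of $V$ by $R$, which is $Y$. This proves (a).

If $Y$ has one of the properties in (b), choose the maps $S'\to S$ in Step 2 with that property. Then $Y_j$ has it too. By Step 1, any other object inducing $Y$ becomes isomorphic to this one at a finite level. The converse implication holds by base change.
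\end{proof}

\subsection{Consequences}

Although a pqc base need not have local charts, its sfp morphisms are still defined in $\Fs$ locally on the base.

\begin{cor}\label{cor:local-descent}
Let $X$ be a saturated pqc log scheme.
\begin{enumerate}[(a)]
\item Strict \'etale locally on $X$, every finite diagram in $\Sfp_X$ is the base change of a diagram in $\Fs_{/S}$ along a map $X\to S$ with $S\in\Fs$. A diagram of Kummer \'etale objects comes from a diagram of Kummer \'etale objects.
\item Locally sfp log schemes over $X$ are closed under finite limits. So are Kummer \'etale ones, and every $X$-morphism between the latter is Kummer \'etale.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By \eqref{eq:local}, $X_{(x)}$ is a limit of affine objects of $\Fs$. By Theorem~\ref{thm:main}, the pullback of the diagram to $X_{(x)}$ comes from one of them, say $S$. But $X_{(x)}$ is also the limit of the affine \'etale neighbourhoods $W$ of $x$. By Lemma~\ref{lem:fs-compact}, the map $X_{(x)}\to S$ factors through some $W$. We now have two diagrams over $W$ which are isomorphic over $X_{(x)}$. By Theorem~\ref{thm:main}, they are isomorphic after shrinking $W$.

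(b) The assertions are local, so we may assume that all log schemes involved are affine. By (a) they reduce to the known statements in $\Fs$.
\end{proof}

\begin{prop}\label{prop:converse}
A morphism $Y\to X$ is locally sfp if and only if it is limit preserving.
\end{prop}

\begin{proof}
One direction is Proposition~\ref{prop:limit-preserving}. Suppose that $Y\to X$ is limit preserving, and let $y$ be a geometric point with image $x$. By \eqref{eq:local}, the map $Y_{(y)}\to X_{(x)}$ is induced by a map of prelog rings. It is therefore a limit of maps $S'_k\to S_k$ between affine objects of $\Fs$, and $Y_{(y)}=\varprojlim S'_k\times_{S_k}X_{(x)}$. So $Y_{(y)}\to Y$ factors over $X$ through one term $S'\times_SX_{(x)}$. That term is the limit of the $S'\times_SW$ over sufficiently small affine \'etale neighbourhoods $W$ of $x$. We obtain a factorisation
\[
Y_{(y)}\la Z=S'\times_SW\xrightarrow{\ g\ }Y
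\]
over $X$. By Proposition~\ref{prop:limit-preserving}, the first arrow factors through an $X$-morphism $h\colon V\to Z$, where $V$ is an affine \'etale neighbourhood of $y$. Since $Y$ is limit preserving, we may shrink $V$ so that $gh$ is the given map $V\to Y$.

Now $V$ is a retract of $Z\times_YV$, which is strict \'etale over $Z$ and hence locally sfp over $X$. A retract is the equaliser of an idempotent and the identity. So $V$ is locally sfp over $X$ by Corollary~\ref{cor:local-descent}(b).
\end{proof}

We next treat the Kummer \'etale topology. Let $f\colon Y\to X$ be Kummer \'etale. The formation of the image of $f$ commutes with any base change $X'\to X$. Indeed, this can be tested on a geometric point of $X'$, given the log structures pulled back from $X'$ and from $X$. Both are quasi-coherent, so \cite[Corollary 4.1.3]{AHLS} applies. It follows that $f$ has open image, because this holds for the maps $S'\to S$ in its local models \cite[Lemma 4.1.4]{AHLS}.

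For $X$ qcqs, let $X_\ket$ be the category of qcqs Kummer \'etale log schemes over $X$, with finite jointly surjective families as coverings. By the above and Corollary~\ref{cor:local-descent}(b), it is a site with finite limits. For quasi-coherent $X$ it defines the Kummer \'etale topos of \cite{AHLS}. The following removes the chart hypothesis from \cite[Propositions 4.1.10(b) and 4.2.6]{AHLS}.

\begin{cor}\label{cor:ket}
In the situation of Theorem~\ref{thm:main}, we have $\Sh(X_\ket)\simeq\varprojlim\Sh(X_{i,\ket})$. If $X$ and the $X_i$ are quasi-coherent, then the categories of finite Kummer \'etale covers satisfy $\varinjlim\FEt_{X_i}\simeq\FEt_X$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, $X_\ket=\varinjlim X_{i,\ket}$ as categories. A covering $\{U^a\to U\}$ comes from a family $\{U^a_i\to U_i\}$. The image of this family is an open subset of $U_i$ whose preimage in $U$ is everything. Its preimage in $U_j$ is then everything for large $j$ \cite[8.3.4]{EGA}, so the family is a covering at level $j$. Thus $X_\ket$ is the colimit of the sites $X_{i,\ket}$, and \cite[Exp.\ VI, 8.2.3]{SGA4} gives the first assertion.

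Over a quasi-coherent base, an object of the site is finite Kummer \'etale exactly when, on each member of some covering, it becomes a finite disjoint union of copies of that member \cite[Propositions 4.1.6 and 4.3.6]{AHLS}. Such a covering and such trivialisations descend to a finite level.
\end{proof}

\section{Absolute approximation}

We now prove Theorems~\ref{thmD} and~\ref{thmE}. The difficulty is that a subsheaf of finite type of $\Mb_X$ need not come from an fs log structure: its cospecialisation maps are surjective, but they need not be quotients by faces. We enlarge all its stalks by a rule which is invariant under isomorphisms, so that the enlarged stalks glue.

\subsection{The criterion}

\begin{defi}\label{def:classes}
Consider the following conditions on a chart $P\to\cM_X(U)$, with $P$ saturated, and a finite subset $\Phi\subseteq P$.
\begin{enumerate}
\item[(V)] There is a valuative submonoid $V\subseteq P$ such that every element of $P$ has a positive multiple in $V+\bN\Phi$. (Valuative means $V^\gp=V\cup-V$.)
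\item[(S)] For every geometric point $y$ of $U$, the face $F_y$ is generated as a face by $\Phi\cap F_y$.
\end{enumerate}
A log scheme is {\bf of type (V)}, resp.\ {\bf finitely stratified}, if strict \'etale locally it admits a pair $(P,\Phi)$ satisfying (V), resp.\ (S). A subsheaf of monoids of $\Mb_X$ is {\bf of finite type} if \'etale locally it is generated by finitely many sections.
\end{defi}

By \cite[\S2.5]{AHLS}, this notion of type (V) is the one used there. The sum of two subsheaves of finite type is again of finite type.

\begin{thm}\label{thm:absolute}
Let $X$ be a qcqs saturated log scheme, and consider the conditions:
\begin{enumerate}[(a)]
\item $\cM_X$ is the directed union of its fs sub-log structures;
\item $X$ is approximable;
\item $\Mb_X$ is the union of its subsheaves of finite type.
\end{enumerate}
Then {\rm(a)$\Rightarrow$(b)$\Rightarrow$(c)}. If $X$ is of type {\rm(V)} or finitely stratified, all three are equivalent.
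\end{thm}

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(b)$\Rightarrow$(c)}]
If $X=\varprojlim X_i$ with $X_i$ fs, then the images of the $\pi_i^{-1}\Mb_{X_i}$ are of finite type and exhaust $\Mb_X$. So (b) implies (c).

Assume (a). By \cite[Theorem C.9]{TT}, write $\ul X=\varprojlim S_\lambda$ with $S_\lambda$ of finite type over $\bZ$ and affine transition maps. Let $\LS(S)$ be the category of fs log structures on a scheme $S$. Then
\begin{equation}\label{eq:L}
\varinjlim\LS(S_\lambda)\simeq\LS(\ul X).
\end{equation}
This is known (compare \cite{Olsson}). It also follows from Theorem~\ref{thm:main} and \cite[8.10.5(i)]{EGA}: giving $S$ the trivial log structure, $\LS(S)^{\rm op}$ consists of the objects of $\Sfp_S$ whose underlying map of schemes is an isomorphism.

The proof of Lemma~\ref{lem:fs-compact} shows that fs log structures on $\ul X$ are compact objects. Hence by (a), the category $\LS(\ul X)_{/\cM_X}$ is filtered, with colimit $\cM_X$. Let $J$ be the category of triples $(\lambda,\cN,u)$ with $\cN\in\LS(S_\lambda)$ and $u\colon\cN|_{\ul X}\to\cM_X$. A morphism to $(\mu,\cN',u')$ consists of an inequality $\lambda\leq\mu$ and a map $\cN|_{S_\mu}\to\cN'$ compatible with $u$ and $u'$. By \eqref{eq:L}, $J$ is filtered, and its functors to $\LS(\ul X)_{/\cM_X}$ and to the set of indices $\lambda$ are cofinal. Therefore $X=\varprojlim_J(S_\lambda,\cN)$.
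\end{proof}

The remaining implication is proved in \S\ref{ss:proof-absolute}, after a construction with monoids.

\subsection{Marked monoids}

\begin{defi}
A {\bf marked monoid} is a triple $\tau=(Q,A,\fF)$, where
\begin{itemize}
\item $Q$ is a sharp saturated monoid,
\item $A\subseteq Q$ is a finitely generated submonoid with $A^\gp=Q^\gp$,
\item $\fF$ is a finite set of principal faces of $Q$, containing $0$ and closed under joins.
\end{itemize}
For $F\in\fF$, let $q_F\colon Q^\gp\to Q^\gp/F^\gp$ be the projection, and put
\[
\tau/F=\big(Q/F,\ q_F(A),\ \{G/F: F\subseteq G\in\fF\}\big).
\]
A {\bf quotient map} $\tau\to\tau'$ is a projection $\tau\to\tau/F$ followed by an isomorphism.
\end{defi}

Quotient maps are closed under composition. The group $Q^\gp$ is free of finite rank, and the rank drops on passing to $\tau/F$ with $F\neq0$. The group $\Aut(\tau)$ is finite, since it faithfully permutes the irreducible elements of $A$. Hence there are only finitely many quotient maps between two marked monoids.

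\begin{prop}\label{prop:marked}
Let $\cC$ be the class of all targets of quotient maps from finitely many given marked monoids. One can assign to each $\tau=(Q,A,\fF)$ in $\cC$ an fs monoid $N(\tau)$ with $A\subseteq N(\tau)\subseteq Q$, so that every quotient map $q\colon\tau\to\tau'$ induces an isomorphism
\[
N(\tau)/(N(\tau)\cap\ker q)\isomto N(\tau').
\]
\end{prop}

\begin{proof}
The class $\cC$ is closed under quotients and has finitely many isomorphism classes. Fix representatives. We first push finitely many elements down to all quotients, and then build the $N(\tau)$ upwards, starting from rank zero.

\medskip\noindent\emph{Step 1: generators of faces.}
In each representative $(Q,A,\fF)$, choose a finite subset of $Q$ containing generators of $A$ and a generator of each face in $\fF$. For $\tau\in\cC$, let $D(\tau)$ be the submonoid generated by the images of these subsets under all quotient maps from representatives to $\tau$. It is finitely generated, it contains $A$, and $q(D(\tau))\subseteq D(\tau')$ for every quotient map $q\colon\tau\to\tau'$.

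Call $f\in D(\tau)$ \emph{admissible} if the face $\langle f\rangle$ of $Q$ lies in $\fF$. Every face in $\fF$ has an admissible generator. If $f$ is admissible and $G\in\fF$, then $q_G(f)$ is admissible, since it generates $(\langle f\rangle\vee G)/G$.

\medskip\noindent\emph{Step 2: the inductive statement.}
By induction on the rank we construct fs monoids $D(\tau)\subseteq N(\tau)\subseteq Q$, compatible with isomorphisms, such that
\begin{equation}\label{eq:star}
N(\tau)+\bZ f=q_F^{-1}\big(N(\tau/F)\big)\qquad\text{for all admissible $f$, with }F=\langle f\rangle.
\end{equation}
This implies the proposition. Indeed, the group of units of the right side is $\ker q_F$, and the quotient by it is $N(\tau/F)$. The left side modulo its units is the quotient of $N(\tau)$ by the face of elements which become units, and that face is $N(\tau)\cap\ker q_F$.

For $f=0$, the identity \eqref{eq:star} is trivial. In rank zero we take $N(\tau)=0$. Now let $\tau$ be a representative, and suppose that the construction is done in smaller rank. For $0\neq F\in\fF$ put
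\[
K_F=q_F^{-1}\big(N(\tau/F)\big),\qquad\text{and let}\qquad B=Q\cap\bigcap_{0\neq G\in\fF}K_G .
\]
Each $K_F$ is finitely generated and saturated in $Q^\gp$. The monoid $B$ is saturated in $Q^\gp$, contains $D(\tau)$, and is stable under $\Aut(\tau)$.

\medskip\noindent\emph{Step 3: if $f\neq0$ is admissible, $F=\langle f\rangle$ and $l\in K_F$, then $l+cf\in B$ for $c\gg0$.}
We have $l\in Q+F^\gp=Q+\bZ f$, so $l+cf\in Q$ for large $c$. Let $0\neq G\in\fF$, and put $H=F\vee G$. By \eqref{eq:star} for $\tau/F$, the monoid $N(\tau/F)$ maps into $N(\tau/H)$. So $q_H(l)\in N(\tau/H)$. Now \eqref{eq:star} for $\tau/G$ and the admissible element $q_G(f)$ gives
\[
q_G(l)\in N(\tau/G)+\bZ q_G(f).
\]
As $q_G(f)\in N(\tau/G)$, it follows that $l+cf\in K_G$ for large $c$.

\medskip\noindent\emph{Step 4: construction of $N(\tau)$.}
Choose finitely many non-zero admissible elements such that every non-zero admissible element generates the same face of $D(\tau)$ as one of them. For each chosen $f$, take finitely many generators $l$ of $K_{\langle f\rangle}$ and integers $c$ with $l+cf\in B$. Let $N(\tau)$ be the saturation of the monoid generated by $D(\tau)$ and the $\Aut(\tau)$-orbits of these elements $l+cf$.

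By Gordan's lemma $N(\tau)$ is fs. It lies in $B$ and is stable under $\Aut(\tau)$, so it can be transported to every marked monoid isomorphic to $\tau$. For the chosen $f$, the inclusion $\subseteq$ in \eqref{eq:star} holds because $N(\tau)\subseteq B$, and the inclusion $\supseteq$ holds by construction. Both sides of \eqref{eq:star} depend only on the face of $D(\tau)$ generated by $f$. So the identity holds for all admissible $f$.
\end{proof}

\subsection{Proof of the criterion}\label{ss:proof-absolute}

The hypotheses (V) and (S) enter only through the following lemma.

\begin{lem}\label{lem:lattice}
Let $(P,\Phi)$ satisfy {\rm(V)} or {\rm(S)}. Let $A\subseteq P$ be a finitely generated submonoid containing $\Phi$, and put $L=A^\gp$ and $R=P\cap L$. Let $\fF$ be the set of all faces of $R$ in case {\rm(V)}, and the set of faces of $R$ generated by an element of $A$ in case {\rm(S)}.
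\begin{enumerate}[(a)]
\item The set $\fF$ is finite, is closed under joins, and consists of principal faces.
\item For every $y$, the face $R\cap F_y$ lies in $\fF$. The natural map identifies $R/(R\cap F_y)$ with the intersection of $P/F_y$ and the image of $L$ in $P^\gp/F_y^\gp$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In case (S), the face of $R$ generated by $a\in A$ depends only on the face of $A$ generated by $a$, and the claim follows. In case (V), each $r\in R$ satisfies $nr=v+s$ with $n\geq1$, $v\in V$ and $s\in\bN\Phi$. Here $v\in V\cap L$. So a face of $R$ is determined by its intersections with $V\cap L$ and with $\Phi$. The monoid $V\cap L$ is valuative with finitely generated group, so it has finitely many faces. Hence so does $R$.

(b) Write $F=F_y$ and $F'=R\cap F$. We claim that
\begin{equation}\label{eq:lattice}
L\cap(P+F^\gp)=R+(F')^\gp .
\end{equation}
In case (S), let $f\in A$ be the sum of the elements of $\Phi\cap F$. It generates $F$ as a face of $P$, and hence $F'$ as a face of $R$. So $F'\in\fF$, and both sides of \eqref{eq:lattice} equal $R+\bZ f$.

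In case (V), only the inclusion $\subseteq$ needs proof. Let $l=p-g\in L$ with $p\in P$ and $g\in F$. Choose $n\geq1$ with $np=v+s$ and $ng=v'+s'$, where $v,v'\in V$ and $s,s'\in\bN\Phi$. Then $v',s'\in F$, and $w=v-v'$ lies in $L$. If $w\in V$, then $w\in R$. Otherwise $-w\in V$, and the equation $v'=v+(-w)$ shows that $-w\in F'$. In both cases $nl=w+s-s'$ lies in $R+(F')^\gp$. This monoid is saturated with group $L$, so it contains $l$.

Comparing units in \eqref{eq:lattice} gives $L\cap F^\gp=(F')^\gp$. Dividing \eqref{eq:lattice} by this group proves (b).
\end{proof}

\begin{proof}[Proof of {\rm(c)$\Rightarrow$(a)} in Theorem~\ref{thm:absolute}]
We show that every subsheaf $\cA\subseteq\Mb_X$ of finite type lies in $\Nb$ for an fs sub-log structure $\cN\subseteq\cM_X$. Since the sheaves $\Nb$ are themselves of finite type, this implies (a).

Cover $X$ by finitely many affine \'etale $U_k$ with pairs $(P_k,\Phi_k)$, all satisfying (V) or all satisfying (S). By (c) and quasi-compactness, we may enlarge $\cA$ so that $\cA(U_k)$ contains the image of $\Phi_k$ for each $k$. For a geometric point $y$ of $X$, put
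\[
Q_y=\Mb_{X,y}\cap\cA_y^\gp,\qquad\tau_y=(Q_y,\cA_y,\fF_y).
\]
Here $\fF_y$ consists of all faces of $Q_y$ in case (V), and of the faces generated by an element of $\cA_y$ in case (S). The triple $\tau_y$ does not depend on a choice of chart.

\medskip\noindent\emph{Step 1: each $\tau_y$ is a marked monoid, and each $x$ has an \'etale neighbourhood $U$ with a homomorphism $\rho\colon Q_x\to\Mb_X(U)$ inducing a quotient map $\tau_x\to\tau_y$ at every geometric point $y$ of $U$.}

Choose $U$ over some $U_k$, so small that $\cA|_U$ is generated by the image of a finitely generated submonoid $A\subseteq P_k$. We may assume $\Phi_k\subseteq A$. Let $R$ and $\fF$ be as in Lemma~\ref{lem:lattice}. By that lemma, $Q_y=R/(R\cap F_y)$. Under this identification $\cA_y$ is the image of $A$, and $\fF_y$ consists of the images of the faces in $\fF$ which contain $R\cap F_y$. In particular $\tau_y$ is a marked monoid.

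The face $R\cap F_x$ is principal. Shrink $U$ so that a generator of it is invertible on $U$. Then $R\cap F_x\subseteq R\cap F_y$ for all $y$, and $R\to\Mb_X(U)$ factors through the required map $\rho$.

\medskip\noindent\emph{Step 2: construction of $\cN$.}
Finitely many of these neighbourhoods cover $X$. So all $\tau_y$ belong to one class $\cC$ as in Proposition~\ref{prop:marked}. Let $\Nb\subseteq\Mb_X$ be the subsheaf of sections whose germ at every $y$ lies in $N(\tau_y)$. It contains $\cA$. Its preimage $\cN\subseteq\cM_X$ is a sub-log structure.

Take $x$, $U$ and $\rho$ as in Step 1, and put $N=N(\tau_x)$. By Proposition~\ref{prop:marked}, $\rho$ maps $N$ into $\Nb(U)$, and onto $N(\tau_y)$ at each $y$. Thus $\Nb_y=N(\tau_y)$, and this is the quotient of $N$ by the face of elements which become zero at $y$.

The group $N^\gp$ is free of finite rank. After shrinking $U$, we can therefore lift $\rho$ to a homomorphism $N^\gp\to\cM_X^\gp(U)$. The lift sends $N$ into $\cN(U)$. By the criterion in \S\ref{ss:conv}, it is a chart for $\cN$. So $\cN$ is fs.
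\end{proof}

The counterexample of \cite{AHLS} has a locally constant characteristic sheaf with infinite monodromy. Among such log schemes, monodromy is the only obstruction.

\begin{cor}
Let $X$ be a quasi-coherent saturated log scheme with $\ul X$ connected and noetherian and $\Mb_X$ locally constant. Then $X$ is approximable if and only if the monodromy action on a stalk of $\Mb_X$ has finite orbits.
\end{cor}

\begin{proof}
Let $P$ be a saturated chart on a connected $U$ where $\Mb_X$ is constant. The face $F_y$ does not depend on $y$. After localising $P$ at it, (S) holds with $\Phi=\varnothing$. So Theorem~\ref{thm:absolute} applies. A subsheaf of finite type of $\Mb_X$ is locally constant with sharp fine stalks, and these have finite automorphism groups. Conversely, a finite orbit generates a subsheaf of finite type.
\end{proof}

One cannot replace $\Mb_X$ by $\Mb{}_X^\gp$ in Theorem~\ref{thm:absolute}. For instance, take the stalk $\bZ[\sqrt2]\cap\bR_{\geq0}$ on a nodal cubic, with non-units mapping to zero and monodromy given by multiplication by $1+\sqrt2$. This log scheme is of type (V) and is not approximable, although $\Mb{}_X^\gp$ is a local system of rank two.

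\subsection{A second obstruction}

It remains to show that (c) does not imply (b) in Theorem~\ref{thm:absolute} for all quasi-coherent $X$.

Order $\Gamma=\bZ[T]$ by the sign of the leading coefficient, and let $V$ be its non-negative part. Put $\deg0=-\infty$, which counts as neither even nor odd. For $v,w\in V$ we have $\deg(v+w)=\max(\deg v,\deg w)$. Let $P$ consist of $0$ and the triples $(v,w,n)\in V\times V\times\bZ_{>0}$ such that
\begin{equation}\label{eq:parity}
\deg v>\deg w\ \Rightarrow\ \deg v\text{ is odd},\qquad
\deg w>\deg v\ \Rightarrow\ \deg w\text{ is even}.
\end{equation}
These conditions are stable under addition and unaffected by positive scaling. So $P$ is a sharp saturated monoid.

Let $p_1,p_2\colon P\to V$ be the first two projections. They are surjective, since $(v,v,1)\in P$. The face $F_1=p_1^{-1}(0)$ generates the group $0\times\Gamma\times\bZ$, because every element of $\Gamma$ is a difference of two elements of $V$ of even degree. Likewise $F_2=p_2^{-1}(0)$ generates $\Gamma\times0\times\bZ$. Hence $p_j$ identifies $P/F_j$ with $V$.

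Let $k$ be a field and $\ul U=\Spec k[s_1,s_2]/(s_1s_2)$. Define $P\to\cO(U)$ as follows: on the $s_j$-axis, the element $m=(v,w,n)$ maps to $s_j^n$ if $m\in F_j$, and to $0$ otherwise. The two prescriptions agree at the origin. On the punctured $s_j$-axis, the map $m\mapsto(p_j(m),s_j^n)$ identifies the associated log structure with $V\oplus\cO^\times$, in which non-units map to zero.

Let $\ul X$ be the nodal cubic obtained from $\bP^1_k$ by identifying $0$ and $\infty$. It is also the \'etale quotient of $\ul U$ obtained by identifying the two punctured axes via $s_2=s_1^{-1}$. We descend the log structure using the identity of $V\oplus\cO^\times$. The result is a quasi-coherent saturated log scheme $X$. The sheaf $\Mb_X$ has stalk $P$ at the node and is constant with value $V$ elsewhere. Its cospecialisation maps along the two branches are $p_1$ and $p_2$.

\begin{thm}\label{thm:counter}
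The sheaf $\Mb_X$ is the union of its subsheaves of finite type. However, the germ $(0,1,1)\in P$ does not lie in the image of any morphism $\cN\to\cM_X$ from an fs log structure on $\ul X$. In particular, $X$ is not approximable.
\end{thm}

\begin{proof}
For each $v\in V$, the element $(v,v,1)$ defines a global section of $\Mb_X$. These sections generate all stalks away from the node. Let $m=(v,w,n)\in P$. The subsheaf of $\Mb_U$ generated by $m$, $(v,v,1)$ and $(w,w,1)$ has value $\bN v+\bN w$ on both punctured axes. So it descends to a subsheaf of finite type of $\Mb_X$ containing $m$. This proves the first assertion.

Now let $\cN\to\cM_X$ with $\cN$ fs. Let $A$ and $B$ be the stalks of $\Nb$ at the node and at a geometric generic point. The two branches give quotients by faces $\varphi_1,\varphi_2\colon A\to B$. We also have maps $\lambda\colon A\to P$ and $\mu\colon B\to V$ with $p_j\lambda=\mu\varphi_j$ and $\mu^{-1}(0)=0$.

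For a face $K$ of $B$, let $\theta(K)$ be the face generated by $\varphi_2(\varphi_1^{-1}K)$. Define $\theta'$ by exchanging the indices. Both are monotone maps on the finite lattice of faces of $B$.

Suppose that $\theta(K)=K$. Then $\varphi_1^{-1}K\subseteq\varphi_2^{-1}K$. These two faces of $A$ have the same rank, since both quotients are isomorphic to $B/K$. So they are equal, and $\theta'(K)=K$. By symmetry, $\theta$ and $\theta'$ have the same fixed points. In particular they have the same least fixed point
\[
K_\infty=\theta^r(0)=(\theta')^r(0)\qquad(r\gg0).
\]

Let $d(K)$ be the largest degree of an element of $\mu(K)$. It is attained at any generator of the face $K$. If $h$ generates the face $\varphi_1^{-1}K$, then $\varphi_1(h)$ generates $K$ and $\varphi_2(h)$ generates $\theta(K)$. Thus $\lambda(h)=(v,w,n)$ satisfies $\deg v=d(K)$ and $\deg w=d(\theta K)$. By \eqref{eq:parity}, if $d(K)$ is not odd, then neither is $d(\theta K)$. Starting from $d(0)=-\infty$, we find that $d(K_\infty)$ is not odd. The same argument for $\theta'$ shows that it is not even. Hence $d(K_\infty)=-\infty$, so that $K_\infty=0$ and $\theta(0)=0$.

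If $\lambda(a)=(0,1,1)$ for some $a\in A$, then $\varphi_1(a)=0$ and $\varphi_2(a)\neq0$. This contradicts $\theta(0)=0$.
\end{proof}

\end{document}
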